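\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\teapot}{\Upsilon_2^{cp}}
\newcommand{\D}{\mathbb{D}}

\title{A short proof of persistence for Thurston's Master Teapot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bray, Davis, Lindsey and Wu proved that the horizontal slices of Thurston's Master Teapot, intersected with the unit disk, increase with the height. We give a short elementary proof. The combinatorics of admissible and dominant words is replaced by one linear inequality and the intermediate value theorem. The same argument describes the slices of height at least $\sqrt2$ as zero sets of explicit families of power series.
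\end{abstract}

\maketitle

\section{Introduction}

William Thurston's final paper \cite{Th} is concerned with the arithmetic of entropy in one dimension, and its pictures include a set now known as the \emph{Master Teapot}. Let $\mathcal F^{cp}$ be the family of continuous unimodal self-maps of compact intervals whose turning point is periodic. The \emph{growth rate} $e^{h_{top}(f)}$ of such a map is an algebraic integer, and the Master Teapot is
\[
\teapot:=\overline{\{(z,\lambda)\in\mathbb C\times\mathbb R \mid \lambda=e^{h_{top}(f)}\text{ for some }f\in\mathcal F^{cp},\ z\text{ is a Galois conjugate of }\lambda\}}.
\]
Thurston observed that over the open unit disk $\D$ this set appears to grow with $\lambda$. His observation became the main theorem of Bray, Davis, Lindsey and Wu \cite[Theorem 1]{BDLW}, and our purpose is to give it a simpler proof.

\begin{mainthm}[Persistence]\label{thm:persistence}
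If $z\in\D$ and $(z,\lambda)\in\teapot$, then $\{z\}\times[\lambda,2]\subset\teapot$.
\end{mainthm}

As in \cite{BDLW}, we look for a periodic critical orbit whose beginning fixes the growth rate and whose end fixes the conjugates in $\D$. The difficulty is to join the two pieces, and we do so by moving the slope of a tent map. In any interval of slopes above $\sqrt2$, some iterate of the turning point sweeps across $[0,1]$, up to sign. The starting point of the prescribed final piece stays in $[0,1]$ and moves continuously. At some slope the two points must meet.

We quote the Milnor--Thurston semiconjugacy once, to restate the definition of $\teapot$ in terms of tent maps. After that, the only outside tools are the intermediate value theorem, Eisenstein's criterion and Hurwitz's theorem on zeros of limits of holomorphic functions.

Two further results follow in a few lines. The first is \cite[Theorem 2]{BDLW}. The second is an analytic form of the combinatorial description of slices due to Lindsey and Wu \cite{LW}; see also \cite{Wu26}.

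\begin{mainthm}[Unit Cylinder]\label{thm:cylinder}
$S^1\times[1,2]\subset\teapot$.
\end{mainthm}

\begin{mainthm}[Slices]\label{thm:slices}
Let $\lambda\in[\sqrt2,2]$ and $z\in\D$. Then $(z,\lambda)\in\teapot$ if and only if $z$ is a zero of a power series $\sum_{i\ge0}c_it^i$ with $c_i\in\{\pm1\}$ and
\[
|c_0+c_1\lambda+\dots+c_{n-1}\lambda^{n-1}|\le\lambda^n\quad\text{for all }n\ge1.
\]
\end{mainthm}

\subsection{Perspectives on persistence}
Three lines of earlier work bear on the proof.

1. \emph{Polynomials with coefficients $\pm1$.} Tiozzo \cite{Ti20} determined the projection of the Teapot to $\D$ by prescribing the end of a kneading sequence and making the resulting polynomial irreducible. His irreducibility test, which he credits to Poonen, is Eisenstein's criterion at $t=1$ for words whose length is a power of two. We use both ideas. The same test also applies after the substitution $t\mapsto t^{2^k}$, so we do not need the longer argument of \cite[Lemma 4.2]{Ti20}.

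2. \emph{Symbolic dynamics.} The plan of concatenating two words, and the reduction to slopes above $\sqrt2$ by renormalization, are taken from \cite{BDLW}. There the concatenation rests on the Milnor--Thurston admissibility criterion, Tiozzo's density theorem for dominant words \cite{Ti15}, and a case analysis in the twisted lexicographic order. The description of slices in \cite{LW} uses these results as input. Lindsey, Tiozzo and Wu \cite{LTW} proved persistence along the principal veins of the Mandelbrot set, and Wu \cite{Wu23} developed tuning, dominance and concatenation for a general class of ordered subshifts. These last two papers concern eigenvalues of Markov matrices rather than Galois conjugates. Our proof uses no order on words and no admissibility criterion, and the Full Head Lemma~\ref{lem:full} takes the place of dominant words.

3. \emph{The tent family.} For slopes above $\sqrt2$, the iterates of the turning point are known to expand intervals of slopes exponentially; see Coven, Kan and Yorke \cite{CKY} and Brucks and Misiurewicz \cite{BM}. The Comparison Lemma~\ref{lem:comparison} is a finite-difference version of this fact, arranged so that it also gives the classical monotonicity of itineraries \cite{MT}. The halving argument in Lemma~\ref{lem:full} transfers to parameter space the familiar proof that a map of slope greater than $\sqrt2$ with two branches is locally eventually onto (cf.\ \cite{Wi}). Both lemmas are proved here in full.

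\subsection{Structure of the paper}\

{\bf \S\ref{sec:prelim}: Preliminaries} encodes orbits of tent maps by words, defines \emph{heads} and \emph{tails}, and gives the irreducibility test.

{\bf \S\ref{sec:renorm}: Renormalization} reduces the Persistence Theorem~\ref{thm:persistence} to Proposition~\ref{prop:main}.

{\bf \S\ref{sec:slope}: Varying the slope} proves the basic inequality and applies it to tails and to heads.

{\bf \S\ref{sec:persistence}: Persistence} joins a head to a tail, which proves Proposition~\ref{prop:main}.

{\bf \S\ref{sec:corollaries}: The unit cylinder and slices} deduces Theorems~\ref{thm:cylinder} and~\ref{thm:slices}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tent maps}
For $\beta\in(1,2]$, the \emph{tent map} of slope $\beta$ is
\[
f_\beta\colon[-1,1]\to[-1,1],\qquad f_\beta(x)=1-\beta|x|.
\]
Its entropy is $\log\beta$ \cite{MS}. We call the slope $\beta$ \emph{periodic} if $f_\beta^n(0)=0$ for some $n\ge1$.

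By \cite[Theorem 7.4]{MT}, a continuous piecewise monotone interval map of entropy $\log\beta>0$ is monotonically semiconjugate to a piecewise linear map with slopes $\pm\beta$. For a unimodal map, the semiconjugacy sends turning point to turning point, and the model is $x\mapsto1-\beta|x|$ in a suitable affine coordinate. So the growth rates greater than $1$ of maps in $\mathcal F^{cp}$ are exactly the periodic slopes. Growth rate $1$ contributes only the point $(1,1)$ to $\teapot$.

\subsection{Words and chains}
A \emph{word} is a nonempty finite string $w=w_1\cdots w_n$ of letters $\pm1$. We write $|w|=n$ for its length, $-w$ for the word with all signs changed, and $uv$ and $w^N$ for concatenations. Set
\[
P_w(t)=w_1t^{n-1}+w_2t^{n-2}+\dots+w_n .
\]
The \emph{last} letters of $w$ are thus the \emph{lowest} coefficients of $P_w$.

A \emph{$\beta$-chain} for $w$ is a list of real numbers $x_0,\dots,x_n$ with
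\[
x_j=\beta x_{j-1}+w_j\qquad(1\le j\le n).
\]
It is determined by any one of its terms, and $x_n=\beta^nx_0+P_w(\beta)$. The chain is \emph{confined} if all its terms lie in $[-1,1]$. From $w_jx_j=1+\beta w_jx_{j-1}$ we get the \emph{sign rule}:
\begin{equation}\label{eq:sign}
\text{if }|x_{j-1}|\le1,\text{ then}\quad |x_j|\le1\iff w_jx_{j-1}\le0,
\end{equation}
and in that case $w_jx_j=f_\beta(x_{j-1})$. So a confined chain can always be continued by a suitable letter. Since $f_\beta$ is even, a confined chain satisfies $|x_j|=|f_\beta^j(x_0)|$.

\subsection{Heads and tails}

\begin{definition}
A word $w$ is a \emph{$\beta$-head} if its $\beta$-chain starting at $0$ is confined. That chain ends at $P_w(\beta)$. The word is a \emph{$\beta$-tail} if its $\beta$-chain ending at $0$ is confined. That chain starts at
\[
\xi_w(\beta):=-\beta^{-|w|}P_w(\beta).
\]
\end{definition}

Both properties are preserved by $w\mapsto-w$.

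\begin{lemma}[Gluing]\label{lem:gluing}
Let $\beta\in(1,2]$.
\begin{enumerate}
\item If $\beta$ is periodic, there is a word $w$ such that $P_w(\beta)=0$ and every power $w^N$ is a $\beta$-tail.
\item If $u$ is a $\beta$-head, $v$ is a $\beta$-tail and $P_u(\beta)=\xi_v(\beta)$, then $\beta$ is periodic and $P_{uv}(\beta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since confined chains are orbits up to sign, $\beta$ is periodic exactly when some word has a confined $\beta$-chain from $0$ to $0$. The polynomial of such a word vanishes at $\beta$. For (1), repeat this chain $N$ times. For (2), join the chains of $u$ and $v$.
\end{proof}

\subsection{Irreducibility}
Throughout, $1$ counts as a power of two.

\begin{lemma}[Irreducibility]\label{lem:irreducible}
If $|w|$ is a power of two and $P_w(1)\equiv2\pmod4$, then $P_w(t^q)$ is irreducible over $\mathbb Q$ for every power of two $q$.
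\end{lemma}

\begin{proof}
Let $m=|w|$. Modulo $2$ we have $(t-1)P_w(t)\equiv t^m-1\equiv(t-1)^m$ and $(1+t)^q\equiv1+t^q$. Hence $P_w((1+t)^q)\equiv t^{q(m-1)}$. This polynomial has degree $q(m-1)$ and constant term $P_w(1)$, so Eisenstein's criterion applies at the prime $2$.
\end{proof}

\section{Renormalization}\label{sec:renorm}

The following lemma is classical.

\begin{lemma}[Renormalization]\label{lem:renorm}
A slope $\beta\in(1,\sqrt2]$ is periodic if and only if $\beta^2$ is periodic.
\end{lemma}

\begin{proof}
For $|x|\le1$ we have $f_\beta((1-\beta)x)=1-\beta(\beta-1)|x|>0$, and therefore $f_\beta^2((1-\beta)x)=(1-\beta)f_{\beta^2}(x)$. Thus $f_\beta^{2n}(0)=(1-\beta)f_{\beta^2}^n(0)$ and $f_\beta^{2n+1}(0)>0$ for all $n\ge0$.
\end{proof}

This lets us work above $\sqrt2$, where we will show that a tail can be placed at the end of a periodic critical orbit near any larger slope.

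\begin{proposition}\label{prop:main}
Let $1<\gamma<a<b\le2$ with $a>\sqrt2$, and let $v$ be a $\gamma$-tail. Then there are a periodic slope $\beta\in[a,b]$ and a word $W$ ending in $v$ such that $P_W(\beta)=0$ and $P_W(t^q)$ is irreducible for every power of two $q$.
\end{proposition}

The proposition is proved in \S\ref{sec:persistence}. We first check that it is enough.

\begin{proof}[Proof of the Persistence Theorem~\ref{thm:persistence} from Proposition~\ref{prop:main}]
A point of $\teapot$ over $\D$ is a limit of pairs $(z,\gamma)$ in which $\gamma$ is a periodic slope and $z\in\D$ is a conjugate of $\gamma$. As $\teapot$ is closed, it suffices to show that $(z,y)\in\teapot$ for every such pair and every $y\in(\gamma,2]$.

Let $q$ be the power of two with $\sqrt2<y^q\le2$. By Lemma~\ref{lem:renorm}, $\gamma^q$ is periodic. Let $w$ be the word that Lemma~\ref{lem:gluing}(1) gives for $\gamma^q$. The integer polynomial $P_w(t^q)$ vanishes at $\gamma$, and hence at $z$.

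Choose $a_N\to y^q$ with $\max\{\gamma^q,\sqrt2\}<a_N<y^q$. Apply Proposition~\ref{prop:main} to the $\gamma^q$-tail $w^N$ and the interval $[a_N,y^q]$, obtaining $\beta_N$ and $W_N$. The slopes $y_N=\beta_N^{1/q}$ tend to $y$ and are periodic by Lemma~\ref{lem:renorm}. The polynomial $Q_N(t)=P_{W_N}(t^q)$ is irreducible and vanishes at $y_N$, so all its roots are conjugates of $y_N$.

Since $W_N$ ends in $w^N$, the coefficients of $Q_N$ in degrees below $Nq|w|$ agree with those of the power series
\[
Q(t)=\frac{P_w(t^q)}{1-t^{q|w|}} .
\]
All coefficients lie in $\{0,\pm1\}$, so $Q_N\to Q$ locally uniformly on $\D$. Now $Q(z)=0$ and $Q(0)\ne0$, so by Hurwitz's theorem there are roots $z_N$ of $Q_N$ with $z_N\to z$. Then $(z_N,y_N)\in\teapot$ and $(z_N,y_N)\to(z,y)$.
\end{proof}

\section{Varying the slope}\label{sec:slope}

All that we need to know about the dependence on the slope comes from one inequality.

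\begin{lemma}[Comparison]\label{lem:comparison}
Let $1<\gamma<\beta\le2$ with $\beta>\sqrt2$, and put $\delta=(\beta-\gamma)/2$. Let $(x_j)$ be a confined $\gamma$-chain and $(x'_j)$ any $\beta$-chain for the same word $w$, of length $n$. If $x'_0\ge1$, then
\[
(1+\delta)x'_n-x_n\ \ge\ \delta(\beta^2-2)\beta^{n-1}\ >\ 0 .
\]
\end{lemma}

\begin{proof}
The numbers $D_j=(1+\delta)x'_j-x_j$ satisfy
\[
D_j=\beta D_{j-1}+\delta(2x_{j-1}+w_j).
\]
Using $x_0'\ge1$, $w_1\ge-1$ and $x_0\le1$, we find
\[
D_1\ge\beta(1+\delta-x_0)+\delta(2x_0-1)=(\beta+1)\delta+\gamma(1-x_0)\ge(\beta+1)\delta .
\]
The sign rule \eqref{eq:sign} gives $|2x_{j-1}+w_j|\le1$, so $D_j\ge\beta D_{j-1}-\delta$ for all $j$. By induction,
\[
D_n-\frac{\delta}{\beta-1}\ \ge\ \beta^{n-1}\Bigl(D_1-\frac{\delta}{\beta-1}\Bigr)\ \ge\ \beta^{n-1}\delta\,\frac{\beta^2-2}{\beta-1}.
\]
Since $0<\beta-1\le1$, the claim follows.
\end{proof}

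\begin{corollary}[Monotonicity]\label{cor:monotone}
If $1<\gamma<\beta\le2$ and $\beta>\sqrt2$, then every $\gamma$-tail is a $\beta$-tail.
\end{corollary}

\begin{proof}
Take the $\gamma$-chain $(x_j)$ and the $\beta$-chain $(x'_j)$ of the word that end at $x_n=x'_n=0$. Suppose $|x'_i|>1$ for some $i<n$. After changing all signs if necessary, $x'_i>1$. Lemma~\ref{lem:comparison}, applied from index $i$ onward, gives $0>0$.
\end{proof}

\begin{lemma}[Full Head]\label{lem:full}
Let $\sqrt2<a<b\le2$. There are a word $u$ and a closed interval $J\subset[a,b]$ such that $u$ is a $\beta$-head for every $\beta\in J$, and $P_u$ takes both values $0$ and $1$ on $J$.
\end{lemma}

\begin{proof}
We construct closed intervals $[a,b]=J_1\supset J_2\supset\cdots$ and letters $u_1=+1,u_2,\dots$ such that $u_1\cdots u_n$ is a $\beta$-head for all $\beta\in J_n$. Write $p_n$ for the polynomial of this word, so $p_1=1$.

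Suppose the construction has reached step $n$. If $n\ge2$ and $\gamma<\beta$ lie in $J_n$, the $\gamma$-chain and the $\beta$-chain starting at $0$ both pass through $1$ at index $1$. Lemma~\ref{lem:comparison}, applied from that index onward, gives
\begin{equation}\label{eq:expansion}
3\ \ge\ \Bigl(1+\frac{\beta-\gamma}2\Bigr)p_n(\beta)-p_n(\gamma)\ \ge\ \frac{\beta-\gamma}2\,(a^2-2)\,a^{n-2}\ >\ 0 .
\end{equation}
In particular $p_n$ has at most one zero in $J_n$. If it has none, put $J_{n+1}=J_n$. If it has one, call $n$ a \emph{cut}, split $J_n$ into two closed intervals at the zero, and let $J_{n+1}$ be the longer (either one in case of a tie). In both cases $p_n$ does not change sign on $J_{n+1}$, so we can choose $u_{n+1}$ with $u_{n+1}p_n\le0$ there. By the sign rule \eqref{eq:sign}, this completes step $n+1$.

By \eqref{eq:expansion}, the length of $J_n$ is $O(a^{-n})$. If no two consecutive indices were cuts, then $J_{n+2}$ would be at least half as long as $J_n$ for every $n$, which is impossible because $a^2>2$. So some $n-1$ and $n$ are both cuts. Then $J_n$ contains a zero of $p_n$. It also contains a zero of $p_{n-1}$, and there $p_n=u_n$. Take $J=J_n$ and $u=\pm(u_1\cdots u_n)$, with the sign that makes the last letter $+1$.
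\end{proof}

\section{Persistence}\label{sec:persistence}

\subsection{Extending a tail}
To apply Lemma~\ref{lem:irreducible}, we need to adjust the length of a tail and the sum of its letters. A word is \emph{alternating} if any two adjacent letters are opposite.

\begin{lemma}[Extension]\label{lem:extension}
Let $a\in(\sqrt2,2]$. Every $a$-tail is a suffix of a word $v'$ of odd length such that $sv'$ is an $a$-tail for every alternating word $s$.
\end{lemma}

\begin{proof}
Write $\xi_v$ for $\xi_v(a)$. If $v$ is an $a$-tail and $\epsilon$ is a letter, then $\xi_{\epsilon v}=(\xi_v-\epsilon)/a$, and $\epsilon v$ is an $a$-tail provided $|\xi_{\epsilon v}|\le1$. For $\epsilon=-v_1$, the sign rule gives $\epsilon\xi_v\ge0$, so $|\xi_{\epsilon v}|=(1-|\xi_v|)/a\le1$. Thus we may always prepend the opposite of the first letter.

As we do so repeatedly, $|\xi|$ converges to the fixed point $1/(a+1)$ of the contraction $r\mapsto(1-r)/a$. Since $a^2>2$, this limit is less than $a-1$. We can therefore stop at a tail $v'$ of odd length with $|\xi_{v'}|\le a-1$. Now either letter may be prepended to $v'$, and after that we may continue with alternating letters.
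\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Take $u$ and $J$ from the Full Head Lemma~\ref{lem:full}. By Corollary~\ref{cor:monotone}, $v$ is an $a$-tail. Extend it to $v'$ by the Extension Lemma~\ref{lem:extension}. Let $s$ be an alternating word that begins with $-1$ and makes $|usv'|$ a power of two. Both $sv'$ and $s(-v')=-\bigl((-s)v'\bigr)$ are $a$-tails.

The letter sums of $usv'$ and $us(-v')$ are even. They differ by $2P_{v'}(1)$, which is $2$ modulo $4$ because $|v'|$ is odd. So for one choice of $T\in\{sv',\,s(-v')\}$ we have $P_{uT}(1)\equiv2\pmod4$. By Lemma~\ref{lem:irreducible}, $P_{uT}(t^q)$ is irreducible for every power of two $q$.

By Corollary~\ref{cor:monotone}, $T$ is a $\beta$-tail for every $\beta\in J$. Its first letter is $-1$, so the sign rule gives $0\le\xi_T\le1$ on $J$. Since $P_u$ takes the values $0$ and $1$ on $J$, the intermediate value theorem yields $\beta\in J$ with
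\[
P_u(\beta)=\xi_T(\beta).
\]
By Lemma~\ref{lem:gluing}(2), $\beta$ is periodic and $P_{uT}(\beta)=0$. Let $W$ be whichever of $uT$ and $-(uT)$ ends in $v$.
\end{proof}

This completes the proof of the Persistence Theorem~\ref{thm:persistence}.

\section{The unit cylinder and slices}\label{sec:corollaries}

\begin{proof}[Proof of the Unit Cylinder Theorem~\ref{thm:cylinder}]
Let $\tau\approx1.839$ be the real root of $P(t)=t^3-t^2-t-1$. The chain $0,\,1,\,\tau-1,\,1/\tau,\,0$ is confined, so $\tau$ is periodic. The other two roots of $P$ have product $1/\tau$, so one of them, $z$, satisfies $0<|z|<1$. Let $q$ be a power of two. By Lemmas~\ref{lem:irreducible} and~\ref{lem:renorm}, every $q$-th root $\zeta$ of $z$ is a conjugate of the periodic slope $\tau^{1/q}$. Theorem~\ref{thm:persistence} gives $\{\zeta\}\times[\tau^{1/q},2]\subset\teapot$. As $q\to\infty$, these segments accumulate at every point of $S^1\times[1,2]$.
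\end{proof}

\begin{proof}[Proof of the Slices Theorem~\ref{thm:slices}]
The inequalities say exactly that each word $v^{(n)}=c_{n-1}\cdots c_0$ is a $\lambda$-tail. Suppose they hold and the series vanishes at $z$. If $\lambda<2$, apply Proposition~\ref{prop:main} to $v^{(n)}$ with $\gamma=\lambda$. If $\lambda=2$, the inequalities are strict, so $v^{(n)}$ is a $\gamma$-tail for all $\gamma<2$ close enough to $2$, and we use such a $\gamma$ instead. In both cases we obtain periodic slopes $\beta_n\to\lambda$ that are roots of irreducible polynomials with coefficients $\pm1$, the lowest being $c_0,\dots,c_{n-1}$. Hurwitz's theorem gives $(z,\lambda)\in\teapot$.

Conversely, let $(z_k,\gamma_k)\to(z,\lambda)$, where $z_k\in\D$ is a conjugate of the periodic slope $\gamma_k$. Take the word $w$ that Lemma~\ref{lem:gluing}(1) gives for $\gamma_k$. The series $P_w(t)/(1-t^{|w|})$ has coefficients $\pm1$, vanishes at $z_k$, and satisfies the inequalities with $\gamma_k$ in place of $\lambda$. A subsequence of these series converges coefficientwise, hence locally uniformly on $\D$. The limit vanishes at $z$ and satisfies the inequalities for $\lambda$.
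\end{proof}

\end{document}
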